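# A short proof of the Bosser–Surroca bound for S-integral points on elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosser and Surroca bounded the height of the $S$-integral points of an elliptic curve in terms of a Mordell–Weil basis. Their proof rests on lower bounds for linear forms in many complex and $p$-adic elliptic logarithms. We prove a stronger bound without quoting any result from transcendence theory. Beyond textbook facts, we use only the box principle, a short intersection count on $E\times E$, and the product formula for one determinant.

## 1. Introduction

Let $E: y^2=x^3+Ax+B$ be an elliptic curve, where $A,B$ are integers of a number field $K_0$, and put $D=-16(4A^3+27B^2)$. Let $K\supseteq K_0$ be a number field of degree $d$ over $\mathbb Q$, and let $S$ be a finite set of primes of $K$. A point $Q\in E(K)$ is *$S$-integral* if $Q=O$ or $x(Q)\in O_{K,S}$.

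Write $h_x(Q)$ for the absolute logarithmic height of $x(Q)$, with $h_x(O)=0$. Write $\hat h$ for the Néron–Tate height, normalized so that $h_x-2\hat h$ is bounded. Let $Q_1,\dots,Q_r$ be any basis of $E(K)$ modulo torsion. Put
$$\Omega=\prod_{i=1}^r\max\{1,\hat h(Q_i)\},\qquad \Sigma_S=\sum_{\mathfrak p\in S}\log \mathrm{Nm}\,\mathfrak p,\qquad \log^+x=\log\max\{e,x\}.$$
A *constant* is a positive, effectively computable number depending only on $A$ and $B$. This also applies to the constants implied by $\ll$ and $O(\cdot)$.

### Known results

The first effective bound for integral points on curves of genus one is due to Baker and Coates [BC]. See [HH] for a sharper bound over $\mathbb Q$ by the same method. Lang [La] proposed using elliptic logarithms and a Mordell–Weil basis instead. Masser [Ma] and Bertrand [Be] carried this out for curves with complex multiplication. The general result is the following.

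**Theorem A** (Bosser–Surroca [BS, Theorem 3.1]). *There are constants $\gamma_0,\gamma_1,\gamma_2$ such that every $S$-integral $Q\in E(K)$ satisfies $h_x(Q)\le\gamma_0$ if $r=0$, and*
$$h_x(Q)\le C_{E,K}\,e^{(8r^2+\gamma_1dr)\Sigma_S}$$
*if $r>0$. Here, with $\log V=\max_i\hat h(Q_i)$ and $R$ the regulator of $E/K$,*
$$\begin{aligned}C_{E,K}={}&\gamma_2^{r^2}r^{2r^2}d^{9r+15}(\log^+d)^{r+6}(\log^+\log V)^{r+7}(\log^+\log^+\log V)^2\,\Omega\\&\times\log^+(R^{-1})\,(\log^+\log R^{-1})^2\,\log^+\log^+\log R^{-1}.\end{aligned}$$

The proof in [BS] quotes two deep lower bounds for linear forms in arbitrarily many elliptic logarithms. The complex one is the main theorem of David's 143-page memoir [Da]. The $p$-adic one is due to Hirata-Kohno (see [BS, §4.2] and [HK]). The proof also uses the $p$-adic exponential, the Kodaira–Néron theorem, and eigenvalue estimates for the height pairing. Other general lower bounds for linear forms are available [Ga, Ba], but their proofs are long too. We know of no earlier proof of Theorem A that avoids such results.

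### What is new

We give a direct proof that needs none of these inputs. It also gives a better bound. Put
$$M_S=\max_{\mathfrak p\in S}\,(\mathrm{Nm}\,\mathfrak p)^{1+\operatorname{ord}_{\mathfrak p}D},\qquad M_\emptyset=1.$$

**Theorem 1.** *There is a constant $c\ge1$ such that every $S$-integral $Q\in E(K)$ satisfies $h_x(Q)\le c$ if $r=0$, and*
$$h_x(Q)\le (cr^2)^r\,\bigl(d\log^+d+|S|\bigr)^{7r+14}\,M_S^2\;\Omega$$
*if $r>0$.*

Theorem 1 implies Theorem A (see §6). The regulator and the logarithmic factors in $V$ disappear, and $r^{2r^2}$ becomes $r^{2r}$. For fixed $K$, the bound is polynomial in $|S|$ and in the largest norm of a prime of $S$.

The proof can be short because integral points require much less than the general lower bounds provide. It is enough to show that, at each place $v$, the number $\log|x(Q)|_v$ is a small fraction of $\hat h(Q)$. Whatever the rank, the box principle writes $Q$ as a combination of two points whose heights have product much smaller than $\hat h(Q)$ (§3). We can then work on the surface $E\times E$, where the zero estimate is elementary (§4). One determinant handles both kinds of places (§5).

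### Sources of the ideas

Reduction to two generators by the box principle is Bombieri's idea for the multiplicative group [Bo]; see also [BB] and [CDT]. We add a plane lattice reduction, which keeps the bound linear in $\Omega$. Interpolation determinants are due to Laurent [Lau]. Our way of selecting rows is an elementary form of the filtration in Bost's slope method [Bos].

The use of the formal group to control denominators goes back to G. Chudnovsky and to David and Hirata-Kohno [DH]. Its use along an algebraic subgroup, as here, is due to Gaudron [Ga]. Lemma 4 is a simple relative of Philippon's zero estimate [Ph], proved by the classical count of tangencies between a curve and a vector field.

## 2. Standard facts

By a *place* $w$ we mean either one of the $d$ embeddings $K\to\mathbb C$, with the usual absolute value, or a prime $\mathfrak p$, with $|a|_{\mathfrak p}=(\mathrm{Nm}\,\mathfrak p)^{-\operatorname{ord}_{\mathfrak p}a}$. Then $\prod_w|a|_w=1$ for $a\in K^*$. At a prime, $K_w$ is the completion and $O_w$ is its valuation ring. At an embedding, $K_w=\mathbb C$.

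Pairs of elements of $K_w$ carry the maximum norm. Put $\xi(Y)=(1,x(Y))$ for $Y\ne O$, and $\xi(O)=(0,1)$. Then
$$d\,h_x(Y)=\sum_w\log|\xi(Y)|_w .\tag{1}$$

**Heights** ([Si, VIII.9], [Si2]). We have $|h_x-2\hat h|\ll1$, and $\|Y\|=\hat h(Y)^{1/2}$ extends to a Euclidean norm on $E(K)\otimes\mathbb R$.

**Primes** ([Si, IV.1–2, VII.2]; minimality of the equation is not needed for these facts). Let $t=-x/y$, a local parameter at $O$. Then $t^2x$ and $-t^3y$ lie in $1+t\,\mathbb Z[A,B][[t]]$. The formal group law $t_1\oplus t_2$ and the multiplication series $[m]t$ have coefficients in $\mathbb Z[A,B]$ and no constant term.

At a prime $w$, the points of $E(K_w)$ with $|x|_w>1$, together with $O$, form a subgroup $E_1(K_w)$. The map $t$ identifies it with the maximal ideal of $O_w$ under $\oplus$, and on it $|x|_w=|t|_w^{-2}$. At a prime we put
$$\theta(t)=(t^2,\ t^2x(t)).$$

**Embeddings** ([Si, VI]). At an embedding, let $\exp(z)=(\wp(z),\wp'(z)/2)$ be the Weierstrass parametrization, so that $t(\exp z)=z+\cdots$. Only finitely many period lattices occur, one for each conjugate of $(A,B)$. Since $\wp$ has a double pole at each period, a logarithm $u$ of $Y$ of least modulus satisfies
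$$|u|^2\ll 1/|\xi(Y)|_w\le 1.\tag{2}$$
At an embedding we put
$$\theta(z)=(\sigma(z)^2,\ \sigma(z)^2\wp(z)).$$
These two entire functions have no common zero. For a period $\omega$ we have $\theta(z+\omega)=e^{\eta(\omega)(2z+\omega)}\theta(z)$, where $\eta$ is additive. Hence
$$\bigl|\log|\theta(z)|\bigr|\ll1+|z|^2\qquad(z\in\mathbb C).\tag{3}$$

At both kinds of places, $\theta$ gives homogeneous coordinates for the map $x:E\to\mathbb P^1$.

## 3. Reduction to two points

In §§3 and 5 we assume $r\ge1$, and we fix a place $v$ and an integer $J\ge4$. Put
$$\delta=J^{-7/2}.$$
If $v$ is a prime, call $P\in E(K)$ *small* when $P\in E_1(K_v)$. If $v$ is an embedding, call $P$ *small* when $P=\exp(u)$ with $|u|\le\delta$.

**Lemma 2.** *The set $E(K)$ can be split into $\nu_v$ classes so that the difference of any two points in the same class is small. Here $\nu_v\ll J^7$ if $v$ is an embedding, and $\nu_v\le3(\mathrm{Nm}\,\mathfrak p)^{1+\operatorname{ord}_{\mathfrak p}D}$ if $v=\mathfrak p$.*

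*Proof.* At an embedding, cut a period parallelogram into $O(\delta^{-2})$ pieces of diameter at most $\delta$.

Let $v=\mathfrak p$ and $m=\lfloor\frac12\operatorname{ord}_{\mathfrak p}D\rfloor$. The small points form one class. The other points are $\mathfrak p$-integral, and we sort them by $(x,y)\bmod\mathfrak p^{m+1}$. Since $x\bmod\mathfrak p$ determines $y\bmod\mathfrak p$ up to sign, this gives at most $2(\mathrm{Nm}\,\mathfrak p)^{2m+1}$ further classes.

Let $Y=(x,y)$ and $Y'=(x',y')$ be distinct points in one of these classes. The slope $\lambda$ of the chord or tangent through $Y$ and $-Y'$ satisfies
$$\lambda(x-x')=y+y',\qquad \lambda(y-y')=x^2+xx'+x'^2+A.$$
If $\lambda$ were $\mathfrak p$-integral, we would have $2y\equiv3x^2+A\equiv0 \pmod{\mathfrak p^{m+1}}$. The identity
$$4A^3+27B^2=(3x^2+4A)(3x^2+A)^2-27(x^3+Ax-B)y^2$$
would then give $\operatorname{ord}_{\mathfrak p}D\ge2m+2$, which is false. So $x(Y-Y')=\lambda^2-x-x'$ is not $\mathfrak p$-integral. ∎

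**Lemma 3.** *Suppose that $Q\in E(K)$ satisfies*
$$\hat h(Q)\ge4\nu_v^2\,(2r/\delta)^{2r}\,\Omega.\tag{4}$$
*Then there are a small point $P$, integers $m_i,n_i$ with $m_1n_2-m_2n_1=\pm1$, and positive integers $a_1,a_2$ such that the points $P_i=m_iP+n_iQ$ satisfy*
$$\max\{\hat h(P_i),\ \delta^2m_i^2,\ n_i^2\}\le a_i\quad(i=1,2),\qquad a_1a_2\le12\,\delta^2\,\hat h(Q).\tag{5}$$

*Proof.* We first find a small point near the line $\mathbb RQ$. Write $Q=\sum b_iQ_i$ in $E(K)\otimes\mathbb R$, numbered so that $|b_1|\,\|Q_1\|$ is largest. Then $\|Q/b_1\|\le r\|Q_1\|$. Let $\mathbf e$ be the least positive integer multiple of $Q/|b_1|$ with $\|\mathbf e\|\ge1$. Its first coordinate is an integer, and $\|\mathbf e\|\le2r\max\{1,\|Q_1\|\}$.

For $j=0,1,2,\dots$ write
$$j\mathbf e=R_j+\sum_{i\ge2}f_{ij}Q_i,\qquad R_j\in\sum_i\mathbb ZQ_i,\quad 0\le f_{ij}<1.$$
For each $i\ge2$, cut $[0,1)$ into $g_i$ equal intervals, where
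$$g_i=\lceil r\|Q_i\|/\delta\rceil\le(2r/\delta)\max\{1,\|Q_i\|\}.$$
By the box principle there are $0\le j<j'\le\nu_v\prod_{i\ge2}g_i$ such that $R_j,R_{j'}$ lie in the same class of Lemma 2 and, for each $i$, the numbers $f_{ij},f_{ij'}$ lie in the same interval. Put $P=R_{j'}-R_j$ and $\tau=(j'-j)\|\mathbf e\|$. Then $P$ is small, and by (4)
$$\Bigl\|P-\frac{\tau}{\|Q\|}Q\Bigr\|\le\delta,\qquad 1\le\tau\le\delta\,\nu_v(2r/\delta)^r\Omega^{1/2}\le\tfrac12\delta\|Q\|.$$

Now consider the lattice in the Euclidean plane formed by the vectors
$$\mathbf y=(m\tau+n\|Q\|,\ m\delta),\qquad m,n\in\mathbb Z.$$
Its covolume is $\delta\|Q\|$. The inequalities above give
$$\|mP+nQ\|\le\sqrt2\,|\mathbf y|,\qquad \delta|m|\le|\mathbf y|,\qquad |n|\le\frac{1+\tau/\delta}{\|Q\|}\,|\mathbf y|\le|\mathbf y|.$$
Every nonzero $\mathbf y$ has $|\mathbf y|\ge1$. This follows from the last inequality if $n\ne0$, and from $\tau\ge1$ if $n=0$.

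A Gauss-reduced basis $\mathbf y_1,\mathbf y_2$ of the lattice satisfies $|\mathbf y_1||\mathbf y_2|\le\frac2{\sqrt3}\delta\|Q\|$. Let $(m_i,n_i)$ correspond to $\mathbf y_i$, and take $a_i=\lceil2|\mathbf y_i|^2\rceil\le3|\mathbf y_i|^2$. ∎

## 4. A zero estimate

In this section we work over $\overline K$. A *form* is a bihomogeneous polynomial of bidegree $(L_1,L_2)$ on $\mathbb P^1\times\mathbb P^1$.

**Lemma 4.** *Let $m_1,m_2$ be coprime integers with $m_1^2>2L_2$ or $m_2^2>2L_1$. Let $G\subset E^2$ be the image of the embedding $X\mapsto(m_1X,m_2X)$. Let $\mathcal C$ be the pull-back under $(x,x)$ of the divisor of a nonzero form. Then for any distinct points $p_1,\dots,p_J\in E^2$, the local intersection numbers satisfy*
$$\sum_{s=1}^J\bigl(\mathcal C\cdot(p_s+G)\bigr)_{p_s}\le8L_1L_2+2J(L_1+L_2).$$

*Proof.* Let $\Gamma_1=\{O\}\times E$ and $\Gamma_2=E\times\{O\}$. Then $\mathcal C\sim2L_1\Gamma_1+2L_2\Gamma_2$, and
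$$\mathcal C\cdot\Gamma_1=2L_2,\qquad \mathcal C\cdot\Gamma_2=2L_1,\qquad \mathcal C^2=8L_1L_2,\qquad G\cdot\Gamma_i=m_i^2.$$
Write $\mathcal C=\sum C$ as a sum of irreducible curves, with repetitions. Any two curves on $E^2$ have nonnegative intersection number, since one of them can be translated. Hence no $C$ is a translate of $G$, and $\sum C^2\le8L_1L_2$. The sum has at most $\mathcal C\cdot(\Gamma_1+\Gamma_2)=2(L_1+L_2)$ terms. So it suffices to show, for each $C$, that
$$\sum_s\bigl(C\cdot(p_s+G)\bigr)_{p_s}\le C^2+J.\tag{6}$$

Let $\partial$ be a nonzero invariant vector field tangent to $G$, and let $f$ be a local equation of $C$. For a unit $g$ we have $\partial(gf)=g\,\partial f$ on $C$. So the functions $\partial f|_C$ glue to a section of $\mathcal O(C)|_C$. This section is nonzero: otherwise $C\to E^2/G$ would have zero differential, and $C$ would be a translate of $G$. Therefore
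$$\sum_{p\in C}\dim\mathcal O_{E^2,p}/(f,\partial f)=C^2.$$
If $f|_{p+G}$ vanishes to order $k\ge1$ at $p$, then $\partial f|_{p+G}$ vanishes to order $k-1$. So the term at $p$ is at least $k-1$. This proves (6). ∎

## 5. The determinant

**Proposition 5.** *There is a constant $c_0$ with the following property. If $J\ge c_0d\log J$ and $Q\in E(K)$ satisfies (4), then*
$$\log|\xi(Q)|_v\ll\hat h(Q)/J.$$

*Proof.* Take $P,P_i,m_i,n_i,a_i$ from Lemma 3, and put
$$L_1=J^3a_2,\qquad L_2=J^3a_1,\qquad U=J^5a_1a_2,\qquad N=(L_1+1)(L_2+1).$$
Thus $N$ is the dimension of the space of forms. Using (5), we have
$$L_iJ^2a_i=U,\qquad JU=L_1L_2<N\le4JU\le48\,\hat h(Q)/J,\qquad \log N\ll U.\tag{7}$$
We shall derive a contradiction from the assumption
$$\begin{cases}Q\in E_1(K_v)\ \text{ and }\ |t(Q)|_v\le2^{-N}&\text{if $v$ is a prime,}\\ Q=\exp(\varepsilon)\ \text{ with }\ J|\varepsilon|\le2^{-N}&\text{if $v$ is an embedding.}\end{cases}\tag{8}$$
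This is enough. Indeed, if (8) fails, then $|x|_v=|t|_v^{-2}$ or (2) gives $\log|\xi(Q)|_v\ll N$, and (7) finishes the proof.

Below, $i\in\{1,2\}$ and $1\le s\le J$.

**Step 1. A nonzero determinant.** Let $X$ be a variable point of $E$ near $O$, with parameter $t$. A *lift* for $(i,s)$ is a pair of power series, not both zero at the origin, that gives homogeneous coordinates of $x(sP_i+m_iX)\in\mathbb P^1$. Any two lifts differ by an invertible power series factor.

Using $(1,x)$ or $(1/x,1)$, choose lifts $\xi_{is}\in K[[t]]^2$ with $\xi_{is}(0)=\xi(sP_i)$. For a form $F$ define
$$\ell_{k,s}(F)=\text{the coefficient of $t^k$ in }F(\xi_{1s},\xi_{2s}).$$

We check the hypotheses of Lemma 4 for the points $p_s=(sP_1,sP_2)$. We have $m_1P_2-m_2P_1=\pm Q$, and $Q$ is not torsion, so these points are distinct. If both $m_1^2\le2L_2$ and $m_2^2\le2L_1$, the same identity and (5) would give
$$\hat h(Q)\le8J^3a_1a_2\le96J^{-4}\,\hat h(Q),$$
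which is false for $J\ge4$.

So Lemma 4 applies. For $F\ne0$, the orders of the $J$ series $F(\xi_{1s},\xi_{2s})$ have sum at most $12L_1L_2=12JU$. One of these orders is therefore at most $12U$. In other words, the $\ell_{k,s}$ with $k\le12U$ span the dual of the space of forms.

List these functionals by increasing $k$, and delete each one that is a linear combination of its predecessors. There remain $N$ of them, indexed by a set $I$ of pairs $(k,s)$. Let $\Delta\in K^*$ be the determinant of their values on the $N$ monomials, with rows indexed by $I$.

**Step 2. Changing the lifts.** Fix a place $w$. Parametrize $X$ by $z$, where $z=t$ if $w$ is a prime and $X=\exp(\delta z)$ if $w$ is an embedding. Then $t=\beta z+\cdots$, with $\beta=1$ or $\beta=\delta$ respectively.

Let $\theta_{is}=\rho_{is}\xi_{is}$ be any lifts over $K_w$. Form a determinant $\Delta_w$ like $\Delta$, with the same set $I$, from the coefficients of $z^k$ in $F(\theta_{1s},\theta_{2s})$. Its row $(k,s)$ equals $\beta^k\rho_{1s}(0)^{L_1}\rho_{2s}(0)^{L_2}\ell_{k,s}$ plus a combination of the $\ell_{k',s}$ with $k'<k$. By the choice of $I$, the latter are combinations of earlier rows of $\Delta$. Hence
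$$\Delta_w=\Delta\prod_{(k,s)\in I}\beta^k\rho_{1s}(0)^{L_1}\rho_{2s}(0)^{L_2},\qquad |\rho_{is}(0)|_w=\frac{|\theta_{is}(0)|_w}{|\xi(sP_i)|_w}.$$

Call the lifts *good* if the following holds.

- At a prime: $\theta_{is}\in O_w[[z]]^2$ and $|\theta_{is}(0)|_w=1$.
- At an embedding: $\theta_{is}$ is entire, and $\bigl|\log|\theta_{is}(z)|\bigr|\ll J^2a_i$ for $|z|\le1$.

Put $H_w=\sum_{(k,s)\in I}\sum_iL_i\log|\xi(sP_i)|_w$. For good lifts, (7) and $k\le12U$ give
$$\log|\Delta|_w=\log|\Delta_w|_w+H_w+\begin{cases}0&\text{at a prime,}\\O(NU\log J)&\text{at an embedding.}\end{cases}\tag{9}$$
Since $h_x(sP_i)\ll J^2a_i$, formulas (1) and (7) give
$$\sum_wH_w\ll dNU.\tag{10}$$

**Step 3. The places $w\ne v$.** Let $w$ be an embedding. Take $\theta_{is}=\theta(u_{is}+m_i\delta z)$, where $u_{is}$ is a logarithm of $sP_i$ of least modulus. These lifts are good by (2), (3) and (5). By Cauchy's inequality, the entries of $\Delta_w$ have modulus at most $e^{O(U)}$. Since $\log N!\ll NU$, we get
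$$\log|\Delta_w|_w\le O(NU).\tag{11}$$

Let $w$ be a prime, and put $Y=sP_i$. If $Y\in E_1(K_w)$, take $\theta_{is}=\theta(t(Y)\oplus[m_i]t)$. Otherwise $Y=(x_0,y_0)$ is $w$-integral. In the addition formula
$$x(Y+X)=\frac{(x+x_0)(xx_0+A)+2B-2yy_0}{(x-x_0)^2},\qquad X=(x,y),$$
multiply the numerator and the denominator by $t^4$. Both become elements of $O_w[[t]]$, and the denominator has constant term $1$. So $x(Y+X)=\varphi(t)\in O_w[[t]]$, and we take $\theta_{is}=(1,\varphi([m_i]t))$. In both cases the lifts are good. The entries of $\Delta_w$ are integral, so
$$\log|\Delta_w|_w\le0.\tag{12}$$

**Step 4. The place $v$.** Here all the lifts come from two fixed pairs $\Theta_1,\Theta_2$ of series in two variables. If $v$ is a prime, put
$$\Theta_i(Z,W)=\theta([m_i]Z\oplus[n_i]W),\qquad Z_s=t(sP)\oplus z,\qquad W_s=t(sQ).$$
If $v$ is an embedding, write $P=\exp(u)$ with $|u|\le\delta$, and put
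$$\Theta_i(Z,W)=\theta(m_i\delta Z+n_iW),\qquad Z_s=su/\delta+z,\qquad W_s=s\varepsilon.$$
In both cases $|W_s|_v\le2^{-N}$ by (8). Because
$$sP_i+m_iX=m_i(sP+X)+n_i(sQ),$$
the pairs $\theta_{is}=\Theta_i(Z_s,W_s)$ are lifts. They are good: at a prime by the integrality of the formal group, and at an embedding by (3) and (5).

For a form $F$ put $\Phi_F=F(\Theta_1,\Theta_2)$. Consider the square matrix whose columns are the first $N$ Taylor coefficients of $\Phi_F(Z,0)$, as $F$ runs through the monomials. Make it lower triangular by multiplying on the right by a matrix in $\mathrm{GL}_N(O_v)$ at a prime, or by a unitary matrix at an embedding. This gives a basis $F_0,\dots,F_{N-1}$ of forms such that
$$Z^j\ \text{ divides }\ \Phi_{F_j}(Z,0).$$
Using this basis in place of the monomials does not change $|\Delta_v|_v$. The entry in row $(k,s)$ and column $j$ is now the coefficient of $z^k$ in $\Phi_{F_j}(Z_s,W_s)$. We claim that its absolute value is at most $2^{-j}e^{O(U)}$.

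*Suppose $v=\mathfrak p$.* Then $\Phi_{F_j}$ lies in the ideal $(Z^j,W)$ of $O_v[[Z,W]]$, and $Z_s$ lies in the ideal $(\mathfrak p,z)$ of $O_v[[z]]$. Elements of $\mathfrak p$ have absolute value at most $1/2$. So the entry has absolute value at most $\max\{2^{k-j},2^{-N}\}\le2^{12U-j}$.

*Suppose $v$ is an embedding.* On the bidisc $|Z|\le4J$, $|W|\le1$ we have $|m_i\delta Z+n_iW|\le5J\sqrt{a_i}$. By (3) and (7), $|\Phi_{F_j}|\le\mu$ there, with $\mu=e^{O(U)}$. For $|z|\le1$ we have $|Z_s|\le2J$. Schwarz's lemma, applied once in each variable, gives
$$\begin{aligned}|\Phi_{F_j}(Z_s,W_s)|&\le|\Phi_{F_j}(Z_s,0)|+|\Phi_{F_j}(Z_s,W_s)-\Phi_{F_j}(Z_s,0)|\\&\le2^{-j}\mu+2^{-N}\cdot2\mu\ \le\ 2^{1-j}\mu .\end{aligned}$$
The claim follows from Cauchy's inequality.

Expanding the determinant, we obtain in both cases
$$\log|\Delta_v|_v\le-\tfrac12N(N-1)\log2+O(NU).\tag{13}$$

**Step 5. The product formula.** Sum (9) over all places and use (10)–(13). There are $d$ embeddings, so
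$$0=\sum_w\log|\Delta|_w\le-\tfrac12N(N-1)\log2+O(dNU\log J).$$
Since $N-1\ge JU$, this gives $J\ll d\log J$. The implied constant does not depend on $c_0$, so we have a contradiction once $c_0$ is large enough. ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** If $r=0$, then $\hat h(Q)=0$ and $h_x(Q)\ll1$. Let $r\ge1$, and take
$$J=\lceil c_1(d\log^+d+|S|)\rceil$$
with $c_1$ a large constant. Then $J\ge4$ and $J\ge c_0d\log J$. Let $\nu$ be the largest $\nu_v$ as $v$ runs through the $d$ embeddings and the primes of $S$. By Lemma 2, $\nu\ll J^7M_S$.

Let $Q$ be $S$-integral, and suppose that $\hat h(Q)\ge4\nu^2(4r^2J^7)^r\Omega$. Then (4) holds at each of these $d+|S|$ places, and no other place contributes to (1). By Proposition 5,
$$h_x(Q)\ll\frac{d+|S|}{dJ}\,\hat h(Q)\le\frac{\hat h(Q)}{c_1},$$
with an implied constant independent of $c_1$. For $c_1$ large this gives $h_x(Q)\le\hat h(Q)$. Since $h_x=2\hat h+O(1)$, it follows that $h_x(Q)\ll1$.

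So in every case
$$h_x(Q)\ll\nu^2(4r^2J^7)^r\Omega\ll(4r^2)^rJ^{7r+14}M_S^2\,\Omega.$$
As $7r+14\le21r$, the power of $c_1$ can be absorbed into $c^r$. ∎

**Proof of Theorem A.** The case $r=0$ is contained in Theorem 1. Let $r\ge1$. We have $1+|S|\le2^{|S|}\le e^{\Sigma_S}$ and $\log^+d\le21\,d^{1/21}$. Hence
$$(d\log^+d+|S|)^{7r+14}\le\bigl(e^{\Sigma_S}d\log^+d\bigr)^{7r+14}\le21^{21r}\,d^{8r+14}\,e^{21r\Sigma_S}.$$
Let $h(D)$ be the absolute logarithmic height of $D$. If $S\neq\emptyset$, then $\Sigma_S>1/2$, so
$$\log M_S\le\Sigma_S+\log|\mathrm{Nm}_{K/\mathbb Q}D|\le\Sigma_S+d\,h(D)\le(1+2h(D))\,d\,\Sigma_S.$$
The resulting bound for $\log M_S$ also holds when $S=\emptyset$. With $\gamma_1=23+4h(D)$ and $\gamma_2=21^{21}c$, Theorem 1 therefore gives
$$h_x(Q)\le\gamma_2^{\,r}\,r^{2r}\,d^{8r+14}\,\Omega\;e^{\gamma_1dr\Sigma_S}.$$
Each factor here is at most the corresponding factor in Theorem A, and all the remaining factors there are at least $1$. ∎

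## References

Only [Si] and [Si2] are used in the proofs.

- **[Ba]** F. Ballaÿ, *Mesures d'indépendance linéaire de logarithmes dans un groupe algébrique commutatif dans le cas rationnel*, Dissertationes Math. 543 (2019).
- **[BB]** Yu. Bilu, Y. Bugeaud, *Démonstration du théorème de Baker–Feldman via les formes linéaires en deux logarithmes*, J. Théor. Nombres Bordeaux 12 (2000).
- **[BC]** A. Baker, J. Coates, *Integer points on curves of genus 1*, Proc. Cambridge Philos. Soc. 67 (1970).
- **[Be]** D. Bertrand, *Approximations diophantiennes p-adiques sur les courbes elliptiques admettant une multiplication complexe*, Compositio Math. 37 (1978).
- **[Bo]** E. Bombieri, *Effective Diophantine approximation on $\mathbb G_m$*, Ann. Scuola Norm. Sup. Pisa 20 (1993).
- **[Bos]** J.-B. Bost, *Périodes et isogénies des variétés abéliennes sur les corps de nombres*, Séminaire Bourbaki 795, Astérisque 237 (1996).
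- **[BS]** V. Bosser, A. Surroca, *Upper bound for the height of S-integral points on elliptic curves*, arXiv:1208.2693.
- **[CDT]** F. Calegari, V. Dimitrov, Y. Tang, *Arithmetic holonomy bounds and effective Diophantine approximation*, arXiv:2510.04156.
- **[Da]** S. David, *Minorations de formes linéaires de logarithmes elliptiques*, Mém. Soc. Math. France 62 (1995).
- **[DH]** S. David, N. Hirata-Kohno, *Linear forms in elliptic logarithms*, J. reine angew. Math. 628 (2009).
- **[Ga]** É. Gaudron, *Étude du cas rationnel de la théorie des formes linéaires de logarithmes*, J. Number Theory 127 (2007); arXiv:math/0410082.
- **[HH]** L. Hajdu, T. Herendi, *Explicit bounds for the solutions of elliptic equations with rational coefficients*, J. Symbolic Comput. 25 (1998).
- **[HK]** N. Hirata-Kohno, T. Kovács, *Computing S-integral points on elliptic curves of rank at least 3*, RIMS Kôkyûroku, no. 1898.
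- **[La]** S. Lang, *Elliptic Curves: Diophantine Analysis*, Springer, 1978.
- **[Lau]** M. Laurent, *Linear forms in two logarithms and interpolation determinants*, Acta Arith. 66 (1994).
- **[Ma]** D. Masser, *Elliptic Functions and Transcendence*, Lecture Notes in Math. 437, Springer, 1975.
- **[Ph]** P. Philippon, *Lemmes de zéros dans les groupes algébriques commutatifs*, Bull. Soc. Math. France 114 (1986).
- **[Si]** J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Springer, 2009.
- **[Si2]** J. H. Silverman, *The difference between the Weil height and the canonical height on elliptic curves*, Math. Comp. 55 (1990).
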